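# The Dedecker–Fan domination theorem from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedecker and Fan proved that the martingale differences of a separately Lipschitz function of a contracting iterated random function are dominated by variables independent of the past. We show that their whole theorem can be read off one inequality, by comparing histories of unequal length. The hypotheses and constants are unchanged. As a supplement, we derive fourteen of their fifteen deviation and moment propositions without quoting any martingale inequality.

## 1. The theorem

Let $(\mathcal X,d)$ and $(\mathcal Y,\delta)$ be complete separable metric spaces. Let $\varepsilon,\varepsilon_2,\varepsilon_3,\dots$ be i.i.d. $\mathcal Y$-valued variables, independent of an $\mathcal X$-valued variable $X_1$. Put
$$X_j=F(X_{j-1},\varepsilon_j),\qquad j\ge2, \tag{1}$$
where $F$ is measurable and, for some $\rho\in[0,1)$,
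$$\mathbb E\,d\big(F(x,\varepsilon),F(x',\varepsilon)\big)\le\rho\,d(x,x'). \tag{2}$$
Let $f:\mathcal X^n\to\mathbb R$ satisfy
$$|f(x)-f(x')|\le d(x_1,x_1')+\dots+d(x_n,x_n'). \tag{3}$$

Write $X=(X_1,\dots,X_n)$. As is implicit in [1], $f(X)$ is assumed integrable. With $\mathcal F_k=\sigma(X_1,\dots,X_k)$ and $g_0=\mathbb Ef(X)$, set
$$g_k(X_1,\dots,X_k)=\mathbb E[f(X)\mid\mathcal F_k],\qquad \Delta_k=g_k(X_1,\dots,X_k)-g_{k-1}(X_1,\dots,X_{k-1}).$$
Finally, let
$$K_m=1+\rho+\dots+\rho^m,\qquad G_{X_1}(x)=\mathbb E\,d(x,X_1),\qquad H_\varepsilon(x,y)=\mathbb E\,d\big(F(x,y),F(x,\varepsilon)\big).$$

**Theorem** (Dedecker–Fan [1, Proposition 2.1]).

(i) *For $1\le k\le n$, the function $g_k$ has a version such that, for all $w,w'\in\mathcal X^k$,*
$$|g_k(w)-g_k(w')|\le\sum_{j<k}d(w_j,w_j')+K_{n-k}\,d(w_k,w_k').$$

(ii) *We have $|\Delta_1|\le K_{n-1}G_{X_1}(X_1)$, and $|\Delta_k|\le K_{n-k}H_\varepsilon(X_{k-1},\varepsilon_k)$ for $2\le k\le n$.*

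(iii) *Suppose also that $d(F(x,y),F(x,y'))\le C\delta(y,y')$, and let $G_\varepsilon(y)=C\,\mathbb E\,\delta(y,\varepsilon)$. Then $H_\varepsilon(x,y)\le G_\varepsilon(y)$. Hence, for $2\le k\le n$,*
$$|\Delta_k|\le K_{n-k}G_\varepsilon(\varepsilon_k),$$
*and the right side is independent of $\mathcal F_{k-1}$.*

This is the main result of [1]. All the deviation inequalities of that paper are deduced from it.

## 2. Earlier proofs and what is new

I know of two earlier routes.

**Backward induction.** The proof in [1] starts from the identity
$$g_{k-1}(w)=\int g_k\big(w,F(w_{k-1},y)\big)\,P_\varepsilon(dy).$$
It uses this identity to carry the multivariate inequality (i) from $k$ to $k-1$. It then obtains (ii) by averaging (i) over the last state, once for $k=1$ and once for $k\ge2$. The extensions [2, 3] use the same induction.

**Coupling matrices.** Chazottes and Redig [4, §§3–4] write $\Delta_k$ as an integral over a resampled $k$-th state. For each value of that state they couple the two conditional laws of the future. They then bound $\Delta_k$ by a row sum of a matrix of integrated distances. They treat stationary processes, but their argument gives (ii) when the two futures are driven by the same innovations. See [5] for a general framework, and [6] for an earlier sub-Gaussian bound under (2).

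Both routes compare histories of equal length and then average over the last state.

**What is new.** The proof below compares a history directly with the same history shortened by one state. This makes (i) and (ii) two instances of one inequality. It removes the averaging step common to both routes, together with the identity linking $g_{k-1}$ to $g_k$. It needs no induction on functions, resampled state or conditional law. The only computation left is a geometric sum.

Driving two paths by the same innovations is classical [7], and it appears in the introduction of [1]. Summing distances along coupled paths is the idea of [4]. My contribution is the shorter argument built from these two ingredients.

## 3. Proof of the theorem

For a word $w\in\mathcal X^k$, let $X^w$ be the path of length $n$ that begins with $w$ and then follows (1), using $\varepsilon_{k+1},\dots,\varepsilon_n$. These innovations are independent of $\mathcal F_k$, so by Fubini's theorem we may take
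$$g_k(w)=\mathbb Ef(X^w).$$
For the empty word put $X^\varnothing=X$, so that this also holds for $k=0$.

Fix $k\ge1$ and two words $w,w'$ of length **at most** $k$. Put $a_j=\mathbb E\,d(X_j^w,X_j^{w'})$. At each time $j>k$, both paths apply the map $F(\cdot,\varepsilon_j)$, which is independent of their previous states. Thus $a_j\le\rho a_{j-1}$ by (2), and (3) gives
$$\boxed{\ \mathbb E\,|f(X^w)-f(X^{w'})|\ \le\ a_1+\dots+a_n\ \le\ a_1+\dots+a_{k-1}+K_{n-k}\,a_k.\ } \tag{4}$$

If both words have length $k$, then $a_j=d(w_j,w_j')$ for $j\le k$. This gives (i).

If $w$ has length $k$ and $w'$ is $w$ without its last letter, then $a_j=0$ for $j<k$. Moreover $a_k=\mathbb E\,d(w_1,X_1)$ if $k=1$, and $a_k=\mathbb E\,d(w_k,F(w_{k-1},\varepsilon))$ otherwise. Evaluating the resulting bound on $|g_k(w)-g_{k-1}(w')|$ at $w=(X_1,\dots,X_k)$ gives (ii).

Integrating the hypothesis of (iii) in $y'$ gives (iii). ∎

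**Integrability.** Every $g_k(w)$ is well defined and finite. By Fubini's theorem, $f(X^w)$ is integrable for some word of length $k$. The right side of (4) is finite for two words of length $k$, so the same holds for all such words.

## 4. Supplement: the deviation inequalities

The proof of the theorem is complete. This section shortens the passage to its consequences, Propositions 3.1–3.5 and 3.7–3.15 of [1] (arXiv numbering). For these, [1] imports seven martingale theorems [8–14]. We prove what is needed directly, by classical methods credited as they occur.

The remaining Proposition 3.6 combines (i) with Rio's inequality [15], and I have no simplification of that step. I also do not reprove the refined constants of Pinelis that [1] mentions in remarks.

The following misprints in the arXiv text are corrected below.

- The tail exponents in 3.1 and 3.2 need minus signs, and the hypothesis of 3.2 has a superfluous factor $C$.
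- In 3.3, the constant $a_1$ should be defined using $\tau_1$.
- In 3.12, $p-2$ should be $2-p$.
- In the constant of 3.13, the second $A_1(p)$ should be $A_2(p)$.

### Notation and the basic estimate

Assume the hypothesis of (iii). Put $Z_1=G_{X_1}(X_1)$ and $Z_k=G_\varepsilon(\varepsilon_k)$ for $k\ge2$. Let
$$\eta_k=K_{n-k}Z_k,\quad \eta^*=\max_k\eta_k,\quad \kappa=K_{n-1},\quad S_k=\Delta_1+\dots+\Delta_k,$$
so that $S:=S_n=f(X)-\mathbb Ef(X)$.

We use only three facts: $\mathbb E[\Delta_k\mid\mathcal F_{k-1}]=0$, $|\Delta_k|\le\eta_k$, and $\eta_k$ is independent of $\mathcal F_{k-1}$. Every bound therefore also holds for $-S$. Throughout, $x>0$. Wherever $V$ appears, it is a positive number with $V\ge\sum_k\mathbb E\eta_k^2$.

The function
$$h(u)=\frac{e^u-1-u}{u^2}=\int_0^1(1-s)e^{su}\,ds$$
is positive and increasing. For $u>0$ it is at most $e^u\min(1/2,u^{-2})$.

For $y\in(0,\infty]$, let $\xi_k=\Delta_k\wedge y$ and $T=\sum_k\xi_k$. Then
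$$\mathbb E[\xi_k\mid\mathcal F_{k-1}]\le0,\qquad \xi_k^2\le\eta_k^2,\qquad \xi_k\le\eta_k\wedge y.$$
For $t\ge0$, write $e^{t\xi_k}=1+t\xi_k+t^2\xi_k^2h(t\xi_k)$ and condition successively. This gives
$$\mathbb Ee^{tT}\le e^{\Lambda(t,y)},\qquad \Lambda(t,y):=t^2\sum_k\mathbb E\big[\eta_k^2\,h(t(\eta_k\wedge y))\big]. \tag{5}$$
Since $T=S$ on $\{\eta^*\le y\}$,
$$\mathbb P(S\ge x,\ \eta^*\le y)\le e^{-tx}\,\mathbb Ee^{tT}\le e^{-tx+\Lambda(t,y)}. \tag{6}$$

### Bernstein and Cramér bounds (3.1, 3.2)

Suppose $\sum_k\mathbb E\eta_k^j\le\frac12j!\,Vb^{j-2}$ for all $j\ge2$. Expanding $h$ in (5), with $y=\infty$, gives
$$\mathbb Ee^{tS}\le\exp\frac{t^2V}{2(1-bt)},\qquad 0\le t<1/b.$$
Choosing $bt=1-(1+2bx/V)^{-1/2}$ yields
$$\mathbb P(S\ge x)\le\exp\left(-\frac{x^2}{V(1+\sqrt{1+2bx/V})+bx}\right)\le\exp\left(-\frac{x^2}{2(V+bx)}\right).$$
This is 3.1, with $b=M\kappa$ in the notation of [1].

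For $j\ge2$ we have $\sup_{u\ge0}u^je^{-u}/j!=j^je^{-j}/j!\le2e^{-2}$. So if $\mathbb Ee^{aZ_k}\le L_k$, the moment condition holds with $b=\kappa/a$ and $V=4(ea)^{-2}\sum_kK_{n-k}^2L_k$. This is 3.2.

### Exponential moments of order $p>1$ (3.3, 3.4)

Suppose $\mathbb Ee^{aZ_k^p}\le L$ for all $k$. Let $q=p/(p-1)$, and define $\tau$ by $(q\tau)^{1/q}(pa)^{1/p}(1-\rho)=1$. Young's inequality gives $t\eta_k\le\tau t^q+aZ_k^p$, so $\mathbb Ee^{t\eta_k}\le Le^{\tau t^q}$.

Given $\tau_1>\tau$, choose $t_1>0$ with $(\tau_1-\tau)t_1^q\ge\log L$. Put
$$x_1=q\tau_1t_1^{q-1},\qquad A=\max\big(Le^{\tau t_1^q}/t_1^2,\ x_1/(2t_1)\big).$$
For $t\ge t_1$, successive conditioning gives $\mathbb Ee^{tS}\le e^{n\tau_1t^q}$. For $t\le t_1$, we have $\Lambda(t,\infty)\le(t/t_1)^2\Lambda(t_1,\infty)\le nAt^2$, so $\mathbb Ee^{tS}\le e^{nAt^2}$.

Taking $t=(x/(nq\tau_1))^{p-1}$ and $t=x/(2nA)$ respectively, we obtain
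$$\mathbb P(S\ge x)\le\begin{cases}e^{-a_1x^p/n^{p-1}},&x\ge nx_1,\\ e^{-x^2/(4nA)},&x\le nx_1,\end{cases}\qquad a_1=\frac1{p(q\tau_1)^{p-1}}.$$
When $p=2$, put $c=\max(A,\tau_1)$. Then $\mathbb Ee^{tS}\le e^{nct^2}$ for all $t\ge0$, and so $\mathbb P(S\ge x)\le e^{-x^2/(4nc)}$.

### Semi-exponential bounds (3.5)

Let $0<p<1$, and let $L>0$ satisfy $L\ge\kappa^{-2}\sum_k\mathbb E[\eta_k^2e^{Z_k^p}]$. For $r>0$, take $y=\kappa r$ and $t=r^{p-1}/\kappa$. Then $t(\eta_k\wedge y)\le Z_k^p$, so $\Lambda(t,y)\le Lr^{2p-2}/2$. By (6) and Markov's inequality for each $\eta_k$,
$$\mathbb P(S\ge x)\le\exp\Big(-\frac{xr^{p-1}}\kappa+\frac{Lr^{2p-2}}2\Big)+Lr^{-2}e^{-r^p}.$$

The choice $r=x/\kappa$ is the second bound of 3.5. The choice $r=(L\kappa/x)^{1/(1-p)}$ makes the first term $e^{-x^2/(2L\kappa^2)}$. This implies the first bound of 3.5, whose other term is $Lr_0^{-2}e^{-r_0^p}$ with $r_0=\kappa^{-1}(L/x)^{1/(1-p)}\le r$.

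### Hoeffding-type bounds (3.7–3.9)

We use the quadratic majorant of Bennett and Hoeffding [16]. Rescale so that $y=1$, and put $v=V/n$. Since $h$ is increasing,
$$e^{t(\xi_k+v)}\le1+t(\xi_k+v)+t^2(\xi_k+v)^2h(t(1+v)).$$
Hence
$$\mathbb E[e^{t\xi_k}\mid\mathcal F_{k-1}]\le e^{-tv}\big[1+tv+t^2(\mathbb E\eta_k^2+v^2)\,h(t(1+v))\big].$$
The average over $k$ of these constants is at most $(e^{-tv}+ve^t)/(1+v)$. By the arithmetic–geometric mean inequality,
$$\mathbb Ee^{tT}\le\Big(\frac{e^{-tv}+ve^t}{1+v}\Big)^n.$$
In (6), take $e^{t(1+v)}=n(V+x)/(V(n-x))$ if $x<n$, and let $t\to\infty$ otherwise. Undoing the scaling gives
$$\mathbb P(S\ge x)\le H_n\big(x/y,\sqrt V/y\big)+\mathbb P(\eta^*>y),$$
where, with $\infty^0=1$,
$$H_n(x,s)=\left\{\Big(\frac{s^2}{x+s^2}\Big)^{x+s^2}\Big(\frac n{n-x}\Big)^{n-x}\right\}^{n/(n+s^2)}\mathbf 1_{\{x\le n\}}.$$
Replacing $y$ by $\kappa y$ and using $\eta^*\le\kappa\max_kZ_k$ gives 3.7. The last probability then vanishes if all $Z_k\le y$, which gives 3.8. A union bound gives 3.9.

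### Fuk's bound (3.10)

We split as Fuk and Nagaev do [17]. Let $p\ge2$, and let $A>0$ satisfy $A\ge\sum_k\mathbb E\eta_k^p$. For $\lambda>0$, put
$$u=\frac x{p+2},\qquad y=pu,\qquad t=\frac\lambda u,\qquad b=\frac A{y^p},\qquad\gamma=\frac{2u^2}{e^pV}.$$
Write $m=\eta_k\wedge y$. If $tm\le p$, then $h(tm)\le h(p)\le e^p/4$. Otherwise $\lambda>1$, and since $e^s/s^p$ increases for $s\ge p$,
$$t^2\eta_k^2h(tm)\le\eta_k^2e^{tm}/m^2\le\eta_k^pe^{p\lambda}/y^p.$$
Thus $\Lambda(t,y)\le\lambda^2/(2\gamma)+be^{p\lambda}\mathbf 1_{\{\lambda>1\}}$.

Choose $\lambda=\min\{\gamma/2,\ \max(1,p^{-1}\log(1/b))\}$. Then $\Lambda(t,y)\le\lambda/4+\lambda$, so the right side of (6) is at most
$$e^{-(p+3/4)\lambda}\le\max(e^{-\gamma},b/2).$$
Apply this to both signs and add $\mathbb P(\eta^*>y)\le b$. The result is
$$\mathbb P(|S|\ge x)\le2\Big(1+\frac2p\Big)^p\frac A{x^p}+2\exp\Big(-\frac{2x^2}{(p+2)^2e^pV}\Big).$$

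### Strong and weak Rosenthal bounds (3.14, 3.15)

Let $p\ge2$. We use the standard device of integrating a truncated tail bound. Choose $e^{ty}=1+y^2/V$. Then $\Lambda(t,y)\le V(e^{ty}-1)/y^2=1$, and (6) gives
$$\mathbb P(|S|\ge py)\le\mathbb P(\eta^*>y)+2e\min\{1,(V/y^2)^p\}.$$
Integrating against $py^{p-1}dy$ yields
$$\mathbb E|S|^p\le p^p\big(\mathbb E(\eta^*)^p+4eV^{p/2}\big).$$
Multiplying instead by $y^p$ and taking suprema yields
$$\sup_{x>0}x^p\,\mathbb P(|S|\ge x)\le p^p\Big(\sup_{y>0}y^p\,\mathbb P(\eta^*>y)+2eV^{p/2}\Big).$$

### Strong and weak von Bahr–Esseen bounds (3.11, 3.12)

Suppose $|\varphi'(s+r)-\varphi'(s)|\le\omega(|r|)$ for all $s,r$. Provided $\varphi'(S_{k-1})\Delta_k$ is integrable, it has mean zero, and Taylor's formula gives
$$\mathbb E\varphi(S_k)\le\mathbb E\varphi(S_{k-1})+\int_0^\infty\omega(r)\,\mathbb P(\eta_k>r)\,dr. \tag{7}$$

Let $1<p\le2$ and $\eta_k\in L^p$. For $\varphi(s)=|s|^p$, integrability follows from Hölder's inequality. Concavity of $r^{p-1}$ allows $\omega(r)=p2^{2-p}r^{p-1}$. Therefore
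$$\mathbb E|S|^p\le\mathbb E\eta_1^p+2^{2-p}\sum_{k\ge2}\mathbb E\eta_k^p.$$
For $p=1$ this follows from the triangle inequality. This proves 3.11.

Now let $1<p<2$, and suppose $\sum_k\mathbb P(\eta_k>r)\le Br^{-p}$ for all $r>0$. Let $\varphi(0)=0$, and let $\varphi'(s)$ be $2s$ clipped to $[-2x,2x]$. Then $\varphi(s)\ge x^2\mathbf 1_{\{|s|\ge x\}}$, and we may take $\omega(r)=\min(2r,4x)$. Summing (7) gives
$$\mathbb P(|S|\ge x)\le\frac B{x^2}\int_0^\infty\min(2r,4x)\,r^{-p}\,dr=2^{3-p}\Big(\frac1{p-1}+\frac1{2-p}\Big)\frac B{x^p}.$$
This proves 3.12, with a constant smaller than the $4p/(p-1)+8p/(2-p)$ of [1].

### The Marcinkiewicz–Zygmund bound (3.13)

Let $p\ge2$ and $\eta_k\in L^p$. We use the standard smoothness computation for $L^p$ (compare [13]). Put $m(t)=\mathbb E|S_{k-1}+t\Delta_k|^p$, and suppose first that $m(0)>0$. Conditional Jensen gives $m(t)\ge m(0)$ for all real $t$, so $m>0$ and $m'(0)=0$. Hölder's inequality gives
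$$m''\le p(p-1)\,m^{1-2/p}\,\|\Delta_k\|_p^2.$$
Since $2/p\le1$, it follows that $(m^{2/p})''\le2(p-1)\|\Delta_k\|_p^2$. Hence
$$\|S_k\|_p^2\le\|S_{k-1}\|_p^2+(p-1)\|\Delta_k\|_p^2,$$
which also holds trivially when $m(0)=0$. Summing proves 3.13:
$$\|S\|_p^2\le\|\eta_1\|_p^2+(p-1)\sum_{k\ge2}\|\eta_k\|_p^2.$$
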